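\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title{On One-State Turing Machines with Periodic Backgrounds:\\
A Universal Machine, the Planar Case,\\
and the Rotor-Walk Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Turing machine is weakly universal if it can simulate every Turing machine on a tape that is periodic outside a finite set of cells.
Machines with one state have been known since the work of Shannon and Herman not to be universal on a blank tape.
We show that one state suffices for weak universality: we construct a weakly universal machine with one state and seven symbols on the two-dimensional tape, whose head moves northeast, northwest, or south.
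Its tape differs from a periodic one in a single cell, and the input is the starting position of the head.
We also show that halting becomes decidable, for any number of symbols, if the tape is one-dimensional, if the background is constant, or if the head moves in the plane only along the axes.
The last result proves Cairns's conjecture on planar unary networks for all networks that do not duplicate messages.
The same method shows that no two-state reversible Turing machine is weakly universal, and it decides recurrence and vertex prediction for periodic rotor walks on $\Z^d$ for every $d\ge2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Shannon showed that two states suffice for a universal Turing machine and that one state does not~\cite{Shannon56}.
Herman proved that halting problems of one-state machines remain decidable when the tape has more dimensions or the head can jump~\cite{Herman68,Herman69}.
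Several of the simplest systems known to be universal, however, work on a periodic background instead of a blank one.
Examples are Rule~110~\cite{Cook04}, the weakly universal machines of Neary and Woods~\cite{NearyWoods09}, and Langton's ant~\cite{GMG02,MGHM17}.
The machines among them all have at least two states; the four headings of the ant are its states.
To our knowledge, it was not known whether one state suffices under this convention.

A one-state machine is also a network of finite automata in which a single message without content circulates.
Cairns proved that halting is undecidable for sandpiles on $\Z^3$ with a periodic background.
She conjectured that it is decidable for every periodic network on $\Z^2$ that has one kind of message and starts with finitely many messages~\cite{Cairns15}.
Her circuits depend on the fact that one grain can set many grains in motion.
A one-state machine has no such fan-out, and its head cannot even remember why it came to a cell.

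We start from two ideas in Yokoyama's proof that halting is decidable for two-state reversible Turing machines on finite tapes~\cite{Yokoyama26}.
First, the successive moves out of a cell form a fixed sequence, which he calls a clock, so that only numbers of crossings pass from one region of the tape to another.
Second, if the count at a boundary is matched by the count at a translate of that boundary, then the run reproduces itself further out.
We use the first idea to verify a universal machine without following its run, and a vector form of the second to prove decidability.

\paragraph{Contributions.}
\begin{itemize}
\item \emph{A universal machine with one state} (Sections~\ref{sec:constr} and~\ref{sec:univ}).
We give a weakly universal machine with one state and seven symbols on $\Z^2$, and one with ten symbols and axis moves on $\Z^3$.
\item \emph{Nonexistence on the line} (Section~\ref{sec:line}).
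On a one-dimensional tape with periodic ends, halting is decidable for one-state machines, even with jumps.
It follows that the two-state theorem of~\cite{Yokoyama26} extends to weak universality.
\item \emph{Nonexistence in the plane with axis moves} (Section~\ref{sec:plane}).
On $\Z^2$, halting is decidable if the head moves only along the axes.
Hence Cairns's conjecture holds for networks in which a message causes at most one new message.
By the first result, this fails as soon as diagonal edges are allowed.
\item \emph{Rotor walks} (Section~\ref{sec:plane}).
For rotor walks on $\Z^d$ that are periodic outside a finite set, we decide whether a given vertex is visited and, for $d\ge2$, whether the walk is recurrent.
For sandpiles, the corresponding questions are undecidable when $d=3$~\cite{Cairns15}.
\end{itemize}
Table~\ref{tab:summary} collects the results.
We make no claim that seven symbols are necessary, and we do not treat networks that duplicate messages.

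\begin{table}[tb]
\centering
\caption{One-state machines on tapes that differ from the background in finitely many cells}
\label{tab:summary}
\small
\begin{tabular}{lllll}
\toprule
Tape & Moves & Background & Result & Theorem \\
\midrule
$\Z^2$ & $\nearrow,\nwarrow,\downarrow$ & periodic & universal, 7 symbols & \ref{thm:exists} \\
$\Z^3$ & along the axes & periodic & universal, 10 symbols & \ref{thm:exists} \\
$\Z$ & arbitrary & periodic & halting decidable & \ref{thm:line} \\
$\Z^2$ & along the axes & periodic & halting decidable & \ref{thm:plane}(a) \\
$\Z^d$ & rotor walk & periodic & halting decidable & \ref{thm:plane}(b) \\
$\Z^d$ & arbitrary & constant & halting decidable & \ref{thm:plane}(c) \\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
Priese gave a universal machine with two states and four symbols on a two-dimensional tape~\cite{Priese79}.
With two tapes, one state is enough for undecidability~\cite{Herman69}.
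The last row of Table~\ref{tab:summary} overlaps with Herman's results; we list it because it shows that the periodic background is needed.
Rotor walks were introduced in~\cite{PDDK96}, and Bond and Levine place them, together with sandpiles, among the abelian networks~\cite{BondLevine16}.
The two kinds of switch in our construction are the toggle switch and the set switch of Ani, Demaine, Hendrickson, and Lynch~\cite{ADHL20}.
Finite networks with periodic clocks can be predicted in polynomial time~\cite{FanKim26}.
A recent preprint treats vertex prediction for sandpiles on $\Z^2$ by means of Presburger arithmetic~\cite{Arith26}; we use that theory to check certificates.

Several of our tools are known.
Lemma~\ref{lem:least} is the least action principle~\cite{FLP10,BondLevine16}.
The rounds of Section~\ref{sec:prelim} are Wilson's cycle popping~\cite{Wilson96}, carried out periodically.
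Lemma~\ref{lem:return} is a directed counterpart of the theorem of Angel and Holroyd that finite changes do not affect the recurrence of a rotor walk~\cite{AngelHolroyd12}.
Storing two counters as the position of a head in a quadrant is classical; see, for example,~\cite{BlumHewitt67}.
What is new in the construction is that the quadrant is not given, and that a head without memory both marks it out and tests its boundary.

\section{Preliminaries}
\label{sec:prelim}

\begin{definition}[Machines and tapes]
A \emph{one-state machine} on $\Z^d$ is a finite alphabet $\Sigma$ with a partial map $\delta:\Sigma\rightharpoonup\Sigma\times\Z^d$.
When the head reads $a$ and $\delta(a)=(b,m)$, it writes $b$ and moves by $m$.
It halts if $\delta(a)$ is undefined.
A tape is \emph{periodic} if it is invariant under $M\Z^d$ for some $M\ge1$.
It is \emph{periodic+finite} (p+f) if it agrees outside a finite set with a periodic tape, its \emph{background}.
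For $d=1$ the two ends may have different backgrounds.
\end{definition}

\begin{definition}[Weak universality]
A machine $U$ is \emph{weakly universal} if, from a Turing machine $T$ and an input, one can compute a p+f tape and a head position from which $U$ halts if and only if $T$ halts.
\end{definition}

The nonexistence results use this definition.
The machine that we construct has a stronger property: its tape is fixed, and its halting position gives the output.

\begin{definition}[Networks]
Let $V=\Z^d\times Q$ with $Q$ finite; the second component of a vertex is its \emph{type}.
A \emph{network} gives each $x\in V$ a \emph{clock}, which is an eventually periodic sequence $s_x(1),s_x(2),\dots$ of \emph{entries} in $V\cup\{\dagger\}$.
The \emph{walk} starts at a vertex $o$.
On its $k$th visit to $x$ it goes to $s_x(k)$, and it \emph{halts} if this entry is $\dagger$.
A network is \emph{periodic} if it is invariant under $\Z^d$.
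It is p+f if it agrees with a periodic network, its background, outside a finite set $F$.
We always put $o$ into $F$.
\end{definition}

A one-state machine on a p+f tape is a p+f network with $Q=\{0,\dots,M-1\}^d$.
The clock of a cell is obtained by iterating $\delta$ on its initial symbol.
To \emph{advance} a clock is to delete its first entry.

\paragraph{Counts and bounds.}
For $v:V\to\N\cup\{\infty\}$, put
\[
 (Rv)(x)=\sum_{y\in V}\#\{k\le v(y): s_y(k)=x\}.
\]
The map $R$ is monotone.
We call $v$ a \emph{bound} if $v\ge\one_o+Rv$, and \emph{safe} if, for every $y$, none of the first $v(y)$ entries of $s_y$ is $\dagger$.
Throughout, $u(x)$ is the number of visits of the walk to $x$.

\begin{lemma}
\label{lem:least}
We have $u=\one_o+Ru$, and $u\le v$ for every bound $v$.
The walk runs forever if and only if there is a safe bound.
\end{lemma}
\begin{proof}
Let $u_t$ count the first $t$ visits, or all visits if there are fewer.
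Then $u_0=0$ and $u_{t+1}=\one_o+Ru_t$.
Induction gives $u_t\le v$, and the first two claims follow in the limit.
The walk runs forever exactly when $u$ is safe, and a function below a safe one is safe.
\end{proof}

We call $v$ \emph{definable} if, for each type, the relations $v(x)=k$ and $v(x)=\infty$ are definable in Presburger arithmetic.
For a p+f network and formulas describing $v$, the statement that $v$ is a safe bound is a Presburger sentence, because clocks are eventually periodic.
Such sentences are decidable~\cite{Presburger29}.
We can therefore run the walk and search for a definable safe bound in parallel.
This gives the following criterion.
\begin{quote}
(D) Halting is decidable on any class of p+f networks in which every walk that runs forever has a definable safe bound.
\end{quote}

\paragraph{Rounds.}
The \emph{top arrow} of $x$ leads to $s_x(1)$.
A \emph{round} advances the clock of every vertex that lies on a cycle of at most $|Q|$ top arrows.
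This is a local operation.
It turns a p+f network into a p+f network, whose background results from a round on the old background.

\begin{lemma}
\label{lem:round}
Let $c$ be the indicator of the vertices advanced in a round, and let $u'$ count the visits in the new network.
Then $u'=\max(u-c,0)$, and one walk halts if and only if the other does.
If $v'$ is a safe bound for the new network, then $v'+c$ is a safe bound for the old one.
\end{lemma}
\begin{proof}
Let $R'$ be the map $R$ of the new network.
Since $Rc=c$, we have $R(v'+c)=R'v'+c$ for all $v'$.
No deleted entry is $\dagger$.
This proves the last claim and shows that $u\le u'+c$.

On a cycle of top arrows, $u$ is positive everywhere or nowhere.
Let $c_0$ be the indicator of the advanced cycles on which $u$ vanishes.
Then $\max(u,c)=u+c_0$ and $R(u+c_0)=Ru+c_0$.
So $v'=\max(u-c,0)$ satisfies $\one_o+R'v'=u+c_0-c=v'$, and $u'\le v'$.
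Hence $u'=v'$, and $u'$ is safe exactly when $u$ is.
\end{proof}

\paragraph{Basins and tracks.}
Apply rounds to a periodic network again and again.
A type, and each vertex of that type, is \emph{live} if it is advanced in infinitely many rounds.
The process has finitely many states, so the live types are computable.
After finitely many rounds, no other type is advanced again and all live clocks are purely periodic.
A network whose background has reached this stage is \emph{reduced}.
A reduced background has two properties.
\begin{itemize}
\item Every entry of a live clock is deleted in some later round, so it lies on a cycle of live vertices.
Hence the live vertices split into \emph{basins}.
A basin is strongly connected, and it contains all entries of the clocks of its vertices.
\item Follow the top arrows from a vertex that is not live.
If this \emph{top path} meets neither $\dagger$ nor a live vertex within $|Q|$ steps, then it repeats a type, at vertices $x$ and $x+\tau$.
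Here $\tau\ne0$, since the next round would otherwise advance $x$.
The path has then joined a \emph{track}, that is, a simple two-way infinite path of top arrows that is invariant under $\tau$.
\end{itemize}
The \emph{rank} of a basin $B$ is the rank of the group $\Gamma_B=\{\tau\in\Z^d:B+\tau=B\}$.
Two vertices of $B$ with the same type differ by an element of $\Gamma_B$.
So $B$ is a finite union of $\Gamma_B$-orbits, and in particular it is definable.

\begin{lemma}[Return]
\label{lem:return}
Let $B$ be a basin of a reduced periodic network, and advance finitely many of its clocks finitely many times.
Then, for all $y,z\in B$, the walk started at $y$ visits $z$.
\end{lemma}
\begin{proof}
We work inside $B$, and $R$ refers to the clocks before the change.
Let the clock of $x$ be advanced $a(x)$ times, and put $\sigma=\one_y+a$.
Let $L$ be a common period of the clocks.
Let $\rho(x)$ be the directed distance from $z$ to $x$, and choose $n$ with $\rho\le n$ on the support of $\sigma$.
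With $A=L+\max\sigma$, put $\pi(x)=LA^{n-\rho(x)}$ if $\rho(x)\le n$, and $\pi(x)=0$ otherwise.
Every $x\ne z$ with $\rho(x)\le n$ occurs in the clock of a vertex at distance $\rho(x)-1$.
Therefore $(R\pi)(x)\ge A^{n-\rho(x)+1}$, and
\[
 R\pi\ge\pi+\sigma\quad\text{on }B\setminus\{z\}.
\]

Next we find $h\ge\pi$ with finite support and $Rh=h$.
Among the cycles that further rounds would advance, choose finitely many that cover each $x$ at least $\pi(x)$ times.
Close this family by adding every cycle of an earlier round that meets one of its members.
The family stays finite.
Let $h(x)$ be the number of its cycles through $x$.
These cycles use exactly the first $h(x)$ entries of $s_x$, so $Rh=h$.

Put $w=h-\pi$.
The values of $\pi$ are multiples of $L$, so $Rw=h-R\pi$.
Hence $w\ge\sigma+Rw$ off $z$.
It follows that $w-a$, with the value at $z$ replaced by $\infty$, is a bound for the changed network in which the walk is stopped at $z$.
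By Lemma~\ref{lem:least}, the walk makes only finitely many visits before reaching $z$.
Since no clock in $B$ contains $\dagger$, it reaches $z$.
\end{proof}

\section{Construction}
\label{sec:constr}

Table~\ref{tab:machine} defines the machine $U$.
The three \emph{arrows} never change.
Call northeast the \emph{first exit} of a cell and northwest its \emph{second exit}.
A cell holding $\mathtt{A}$ is a \emph{toggle}: it uses its two exits alternately, beginning with the first.
A cell holding $\mathtt{O}$ is a \emph{one-shot}: it uses its first exit once and its second exit ever after.
We first build a network from such parts and then draw it on the tape.

\begin{table}[tb]
\centering
\caption{The one-state machine $U$}
\label{tab:machine}
\begin{tabular}{lccccccc}
\toprule
read & $\nearrow$ & $\nwarrow$ & $\downarrow$ & $\mathtt{A}$ & $\mathtt{B}$ & $\mathtt{O}$ & $\mathtt{H}$ \\
\midrule
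write & $\nearrow$ & $\nwarrow$ & $\downarrow$ & $\mathtt{B}$ & $\mathtt{A}$ & $\nwarrow$ & halt \\
move & $(1,1)$ & $(-1,1)$ & $(0,-1)$ & $(1,1)$ & $(-1,1)$ & $(1,1)$ & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Counter machines that do not repeat}
\label{sec:counter}

A two-counter machine has configurations $(q,z)$, where $q$ is an instruction and $z=(z_1,z_2)\in\N^2$.
We write $e_1,e_2$ for the unit vectors.
An \emph{increment} of counter $i$ leads to $(q',z+e_i)$.
A \emph{test} of counter $i$ leads to $(q',z-e_i)$ if $z_i>0$, and to $(q'',z)$ if $z_i=0$.
There is one halting instruction.

Let $\varphi$ be a partial recursive function.
By Minsky's theorem~\cite[Ch.~14]{Minsky67}, some two-counter machine started with counters $(2^n,0)$ halts exactly when $\varphi(n)$ is defined, and then has counters $(2^{\varphi(n)},0)$.
We may assume that none of these runs repeats a configuration.
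Indeed, Minsky simulates a register machine by storing its registers as exponents of primes.
Give that machine an extra register, which is incremented after each original instruction and cleared before halting.
An infinite run is then unbounded, whereas a deterministic run that repeats a configuration is infinite and bounded.

\subsection{The network}
\label{sec:network}

Fix such a counter machine.
Table~\ref{tab:network} defines a periodic network with finitely many vertices at each $z\in\Z^2$.
A \emph{fixed} vertex always uses its first exit.
We make one change: the vertex $p_0$, called the \emph{pump}, always uses its second exit.

\begin{table}[tb]
\centering
\caption{The vertices at $z\in\Z^2$}
\label{tab:network}
\small
\begin{tabular}{lllll}
\toprule
Part & Vertex & Kind & First exit & Second exit \\
\midrule
return layer & $r^1_z$ & toggle & $p_z$ & $r^2_{z+e_1}$ \\
 & $p_z$ & fixed & $r^2_z$ & $D^1_z$ \\
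 & $r^2_z$ & toggle & $r^3_z$ & $r^3_{z-e_1+e_2}$ \\
 & $r^3_z$ & toggle & $r^1_z$ & $r^1_{z-e_2}$ \\
\midrule
distributor, $1\le j\le m$ & $D^j_z$ & toggle & $b_j+z$ & $D^{j+1}_z$ \\
\midrule
fillers for a test $q$ of counter $i$ & $f^q_z$ & one-shot & $q_z$ & $t^q_z$ \\
 & $t^q_z$ & toggle & $f^q_{z+e_1}$ & $f^q_{z+e_2}$ \\
 & $g^q_z$ & one-shot & $\bar q_z$ & $g^q_{z+e_{3-i}}$ \\
\midrule
gates for a test $q$ of counter $i$ & $q_z$ & one-shot & $\bar q_z$ & $q'_{z-e_i}$ \\
 & $\bar q_z$ & one-shot & $r^1_z$ & $q''_z$ \\
gate for an increment $q$ of counter $i$ & $q_z$ & fixed & $q'_{z+e_i}$ & \\
gate for the halting instruction $q$ & $q_z$ & halting & & \\
\bottomrule
\end{tabular}
\end{table}

\paragraph{The return layer.}
Consider this layer alone, without the change at $p_0$.
Its top arrows form the cycles $r^1_z,p_z,r^2_z,r^3_z$.
After one round they form the cycles $r^1_z,r^2_{z+e_1},r^3_{z+e_2}$, and after two rounds the clocks are as at the start.
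So all four types are live.
The displacements $e_1$, $e_2-e_1$, and $-e_2$ generate $\Z^2$ as a monoid, so the layer is a single basin.
By Lemma~\ref{lem:return}, a walk that enters the layer at any place and at any time goes on to the pump.

\paragraph{The distributor and the fillers.}
Let $b_1,\dots,b_m$ list the vertices $f^q_{e_i}$ and $g^q_0$ for all tests $q$, where $i$ is the counter tested by $q$.
Read $D^{m+1}_z$ as $r^1_z$.
The pump feeds the distributor at $z=0$, which feeds every $b_j$.
From there the walk can reach $f^q_z$ and $t^q_z$ exactly for $z\in\N^2$ with $z_i>0$, and $g^q_z$ exactly for $z\in\N^2$ with $z_i=0$.
We call these filler vertices \emph{active}.
If the pump is visited infinitely often, each active $f^q_z$ or $g^q_z$ sends the walk to a gate exactly once.

\paragraph{The gates.}
A test gate cannot tell an arrival from a filler from an arrival that represents the counter machine.
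It does not need to, because only the number of arrivals matters.
For $z\in\N^2$, the single arrival from a filler ends in the return layer.
One further arrival at $q_z$ uses the second exit of $q_z$ if $z_i>0$, and the second exit of $\bar q_z$ if $z_i=0$.
If the two arrivals come in the opposite order, they exchange roles.

\subsection{Drawing the network}
\label{sec:drawing}

\begin{lemma}
\label{lem:drawing}
Consider a periodic network on $\Z^2\times Q$ whose vertices are fixed, toggle, one-shot, or halting, and have at most two specified exits.
There are an $M\ge1$ and an $M\Z^2$-periodic tape for $U$ with the following properties.
Each vertex $x$ has a cell, holding $\nearrow$, $\mathtt{A}$, $\mathtt{O}$, or $\mathtt{H}$ according to its kind, and the cell of $x+\tau$ is that of $x$ shifted by $M\tau$.
A head that leaves the cell of $x$ by a specified exit passes only over arrows outside the vertex cells, until it reaches the cell of the vertex to which that exit leads.
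\end{lemma}
\begin{proof}
Draw the network $\Z^2$-periodically in $\mathbb{R}^2$, with a polygonal arc for each exit and with transversal crossings.
Choose small disjoint discs around the vertices and the crossings.
By a local deformation, we may assume the following.
In a vertex disc, the first and second exits are the northeast and northwest radii, and all incoming arcs merge at the top of the disc and descend along the vertical radius.
In a crossing disc, the two arcs are diameters directed northeast and northwest.
Outside the discs, arcs with different targets are at distance at least some $\varepsilon>0$.

Scale the drawing by a large $M$.
Inside the discs, replace the radii and diameters by straight runs of moves of $U$.
At a crossing, use lines $x-y=a$ and $x+y=b$ with $a+b$ odd; these have no common cell.
Outside the discs, follow each arc by a path of unit steps.
Then replace the steps east, west, and north by $\nearrow\downarrow$, $\nwarrow\downarrow$, and $\nearrow\nwarrow\downarrow$.
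This keeps each route within a distance of its arc that does not depend on $M$.
So for large $M$, routes with different targets share no cell except the vertex cells at their ends, and no route passes through a vertex cell.

For each target, take the union of the routes leading to it.
In each interior cell of these routes, write the arrow of a step that begins a shortest path to the target within this union.
Make all choices periodically, and write $\downarrow$ in the unused cells.
\end{proof}

On $\Z^3$ we use six arrows for the six axis moves, and we let the two exits of $\mathtt{A}$, $\mathtt{B}$, and $\mathtt{O}$ be $e_1$ and $-e_1$.
This gives ten symbols.
The same drawing is made in one plane, except that one route at each crossing passes through the next plane.
The two planes are repeated periodically.

\section{The new machine and its universality}
\label{sec:univ}

\begin{theorem}[Existence]
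\label{thm:exists}
For every partial recursive function $\varphi$ there are an integer $M$, cells $x_0$ and $x_1$, and a tape that differs from a periodic tape in one cell, such that the following holds for all $n$.
Started on this tape at $x_0+2^nMe_1$, the machine $U$ halts if and only if $\varphi(n)$ is defined, and in that case it halts at $x_1+2^{\varphi(n)}Me_1$.
In particular, $U$ is weakly universal.
The same holds for a one-state machine on $\Z^3$ with ten symbols and axis moves.
\end{theorem}

\begin{proof}
Take the counter machine of Section~\ref{sec:counter} and draw its network by Lemma~\ref{lem:drawing}.
Change the cell of $p_0$ so that it holds the arrow of the second exit.
The head then follows the walk of the network.
Start the walk at the gate $q_z$ of the initial configuration $(q,z)$.
We show that it halts if and only if the counter machine halts, and that it does so at the gate of the final configuration.

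\begin{enumerate}
\item \emph{A bound from the run of the counter machine.}
Let $\chi(q,z)$ be $1$ if the run passes through $(q,z)$, and $0$ otherwise.
Put $v=\infty$ on the return layer, on the distributor at $0$, and on the active filler vertices.
If $q$ is not a test, put $v(q_z)=\chi(q,z)$.
If $q$ tests counter $i$ and $z\in\N^2$, use the following values, with $\chi=\chi(q,z)$.
\begin{center}
\begin{tabular}{lccccc}
\toprule
 & $v(q_z)$ & $v(\bar q_z)$ & sent to $r^1_z$ & sent to $q'_{z-e_i}$ & sent to $q''_z$ \\
\midrule
$z_i>0$ & $1+\chi$ & $1$ & $1$ & $\chi$ & $0$ \\
$z_i=0$ & $\chi$ & $1+\chi$ & $1$ & $0$ & $\chi$ \\
\bottomrule
\end{tabular}
\end{center}
Put $v=0$ everywhere else.
The last three columns are computed from the clocks; the case $z_i=0$ uses $\chi\le1$.
Thus the gates of each non-halting configuration send $\chi(q,z)$ to the gate of its successor.
Since the run does not repeat, the gates and the start together send exactly $\chi(q,z)$ to $q_z$.
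The fillers add $1$ to $q_z$ in the first row and $1$ to $\bar q_z$ in the second.
The remaining vertices with $v=0$ receive nothing.
So $v$ is a bound.

By Lemma~\ref{lem:least}, $u\le v$.
Hence the walk can halt only at the gate of a halting configuration of the run.

\item \emph{The pump is visited infinitely often.}
Suppose now that the counter machine halts but the walk does not.
Each stay in the return layer ends at the pump, and the distributor is acyclic.
During a stay among the fillers, $z_1+z_2$ increases, so the walk reaches an unvisited one-shot and leaves.
By $u\le v$, only finitely many steps lead from a gate to a vertex of the form $q_z$.
Every other step from a gate goes from $q_z$ to $\bar q_z$, or into the return layer.
So each stay among the gates is finite as well, and it ends in the return layer.
Hence $u(p_0)=\infty$.
It follows that $u=\infty$ on the distributor at $0$ and on all active filler vertices.

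\item \emph{The walk follows the run.}
We claim that, for each configuration $(q,z)$ of the run, the vertex $q_z$ is the start or is entered from a gate.
Assume this for $(q,z)$, and consider its successor.
For an increment the claim is immediate.
For a test with $z_i>0$, the vertex $q_z$ is also entered from $f^q_z$, so it uses its second exit.
For a test with $z_i=0$, the vertex $\bar q_z$ is entered from both $q_z$ and $g^q_z$, so it uses its second exit.
By induction the walk visits the gate of the final configuration and halts, a contradiction.
\end{enumerate}
Taking for $\varphi$ a universal function gives weak universality.
\end{proof}

\section{Nonexistence on the line}
\label{sec:line}

\begin{theorem}
\label{thm:line}
Halting is decidable for p+f networks with $d=1$, where the two ends may have different backgrounds.
Hence no one-state machine on $\Z$ is weakly universal.
\end{theorem}

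\begin{corollary}
\label{cor:rtm}
No two-state reversible Turing machine in the sense of~\cite{Yokoyama26} is weakly universal.
\end{corollary}
\begin{proof}
In such a machine, all rules that enter a given state move in the same direction.
If the head never moves left, or never moves right, the machine is a finite automaton reading an eventually periodic word, and halting is decidable.
Otherwise one state is entered by left moves and the other by right moves.
As observed in~\cite{Yokoyama26}, the head comes back to a cell from the side to which it left.
So the moves out of a cell form a clock, which is determined by the initial symbol and the state at the first visit.
That state is the same for all cells on one side of the start.
The run is therefore the walk of a network to which Theorem~\ref{thm:line} applies.
\end{proof}

Theorem~\ref{thm:line} follows from (D) and the next lemma, which we state for any dimension.

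\begin{lemma}
\label{lem:strips}
Suppose that the walk of a p+f network runs forever and stays within a bounded distance of finitely many lines with rational directions.
Then it has a definable safe bound.
\end{lemma}

\begin{proof}
\leavevmode
\begin{enumerate}
\item \emph{Half-strips.}
Cover the visited vertices by a finite core containing $F$ and finitely many disjoint half-strips.
Each half-strip is a union of finite \emph{columns} $S_1,S_2,\dots$ with $S_{n+1}=S_n+\tau$.
Taking the core large and $\tau$ long, we may assume that, within this region, $S_n$ exchanges entries only with $S_{n-1}\cup S_n\cup S_{n+1}$ for $n\ge2$.
Replace all entries that leave the region by $\dagger$.
The walk does not use them, and a safe bound for the new network, extended by $0$, is a safe bound for the old one.
It suffices to replace $u$ by a definable function far out in each half-strip.

Fix a half-strip, and call the translates $x,x+\tau,x+2\tau,\dots$ of $x\in S_1$ a \emph{row}.
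Let $u_n$ be the vector of counts on $S_n$, indexed by the rows.
There is a monotone map $\Phi$ with
\[
 u_n=\Phi(u_{n-1},u_n,u_{n+1})\qquad(n\ge2).
\]

\item \emph{The counts on one column control all later columns.}
Let $k\ge1$.
Suppose that $w_k\ge u_k$ and that $w_n\ge\Phi(w_{n-1},w_n,w_{n+1})$ for all $n>k$.
Then $w_n\ge u_n$ for all $n\ge k$.
Indeed, replacing $u_n$ by $\min(u_n,w_n)$ for $n>k$ gives a bound, and $u$ is the least bound.

\item \emph{The counts increase along each row.}
By Dickson's lemma, every infinite sequence in $(\N\cup\{\infty\})^{S_1}$ has a term that is at most a later one.
So $u_k\le u_{k+\ell}$ for some $k,\ell\ge1$.
Step~2 with $w_n=u_{n+\ell}$ gives $u_n\le u_{n+\ell}$ for all $n\ge k$.
Group $\ell$ columns into one, and move an initial part of the half-strip into the core.
We may then assume that the clocks in each row are translates of each other, that $u_n\le u_{n+1}$ for all $n$, and that each row is of one of three kinds.
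It is \emph{constant} with a finite value, or \emph{infinite}, or \emph{growing}.
On a growing row the counts are finite, exceed the preperiods of all clocks, and tend to infinity.

Let $G$ be the set of growing rows, and let $L$ be a common period of the clocks.
Since $u$ is safe, the clock of a growing row contains no $\dagger$.
Its periodic part has no entry in a constant row, because that row would receive unboundedly many visits.
The periodic part of an infinite row has entries only in infinite rows.

For $i\in G$, let $P(i,j)$ be the frequency of entries in row $j$ in the periodic part of row $i$.
For a vector $\pi$ supported on $G$, put $(\pi P)_j=\sum_i\pi_iP(i,j)$.
If $\pi\ge0$ has entries divisible by $L$, and $a,b,c$ exceed the preperiods on $G$, then
\begin{equation}
\label{eq:linear}
 \Phi(a+\pi,b+\pi,c+\pi)=\Phi(a,b,c)+\pi P .
\end{equation}

\item \emph{Every growing row lies in a closed class.}
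Regard $P$ as a Markov chain on $G$ that is killed when it leaves $G$.
Let $T$ be the set of its transient states, and let $P_T$ be the restriction of $P$ to $T$.
The rows outside $T$ send a bounded number of visits to each vertex of a row in $T$, since they are constant or enter $T$ only during their preperiods.
Hence there is a constant $C$ with the following property.
If three vectors are at most some $\pi\ge0$ on $T$, and are at most three consecutive columns of $u$ on the other rows, then $\Phi$ of them is at most $\pi P_T+C$ on $T$.

The positive vector $\sum_{k\ge0}\one P_T^k$ is finite, so a large multiple $\pi$ of it satisfies $\pi\ge\pi P_T+C$ and $\pi\ge u_1$ on $T$.
Rounding down does not affect an inequality with an integer on the smaller side.
Let $w_n$ be $u_n$ with its entries on $T$ capped at $\lfloor\pi\rfloor$.
Then $w$ satisfies the hypothesis of step~2 with $k=1$.
So the rows of $T$ are bounded, and therefore $T$ is empty.

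\item \emph{The increments are bounded.}
By step~4 there is a vector $\pi$, positive on $G$ and zero elsewhere, with $\pi P=\pi$.
Scale it so that its entries are multiples of $L$ and $u_2\le u_1+\pi$.
By~\eqref{eq:linear}, step~2 applies to $w_n=u_{n-1}+\pi$ with $k=2$.
Hence $0\le u_n-u_{n-1}\le\pi$ on $G$ for all $n\ge2$.

\item \emph{A definable tail.}
On $G$, the triple
\[
 (u_n\bmod L,\ u_{n+1}-u_n,\ u_{n+2}-u_{n+1})
\]
takes finitely many values.
Choose $k<k+\ell$ at which it is the same.
Let $\Delta=u_{k+\ell}-u_k$ on $G$, and $\Delta=0$ elsewhere.
Then $\Delta\ge0$ has entries divisible by $L$, and $u_{k+\ell+j}=u_{k+j}+\Delta$ for $j=0,1,2$.
Comparing the equations for columns $k+1$ and $k+\ell+1$ by~\eqref{eq:linear} gives $\Delta P=\Delta$.

Put $v_n=u_n$ for $n\le k+\ell+1$, and $v_{n+\ell}=v_n+\Delta$ for $n\ge k$.
The inequality $v_n\ge\Phi(v_{n-1},v_n,v_{n+1})$ holds for $2\le n\le k+\ell$ because it holds for $u$.
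It holds for larger $n$ by induction and~\eqref{eq:linear}.
The function $v$ is definable.
It is safe, because it differs from $u$ only on growing rows.
\end{enumerate}
Doing this in every half-strip gives a definable safe bound.
\end{proof}

\section{Nonexistence in the plane, and rotor walks}
\label{sec:plane}

In this section we identify the vertices with the cells of $\Z^d$.

\begin{theorem}
\label{thm:plane}
Halting is decidable for p+f networks of each of the following classes.
\begin{enumerate}
\item[(a)] $d=2$, and each entry of the clock of $x$ is $\dagger$, $x$, $x\pm e_1$, or $x\pm e_2$.
\item[(b)] Each background clock is purely periodic, and its entries are exactly the $2d$ neighbors of its cell.
\item[(c)] The background is invariant under all translations of the cells.
\end{enumerate}
In particular, no one-state machine on $\Z^2$ with axis moves is weakly universal.
\end{theorem}

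The theorem also decides whether the walk visits a given vertex.
For this, we replace the clock of that vertex by $\dagger,\dagger,\dots$, decide halting, and run the walk if it halts.

\begin{proof}
By (D), it suffices to find a definable safe bound for a walk that runs forever.
Rounds preserve the three classes, and the function $c$ of Lemma~\ref{lem:round} is definable.
So we may assume that the network is reduced.
Basins, tracks, and top paths refer to its background.

\begin{enumerate}
\item \emph{A walk that loses contact with $F$ is simple.}
Let $Z$ consist of the basins that meet $F$, together with the non-live vertices whose top path meets $F$ or one of these basins.
Note that $F\subseteq Z$.
Suppose that the walk leaves $Z$, and let $x$ be its first vertex outside $Z$.
The top path of $x$, and the basin that it reaches if there is one, are disjoint from $Z$.
So they are unvisited and have their background clocks.
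The walk therefore follows this path, and it either runs along a track forever or stays in that basin.
In the first case $u$ is definable.
In the second case, replacing $u$ by $\infty$ on the basin gives a definable safe bound.

\item \emph{Basins of rank at most one confine the walk.}
Suppose that the walk stays in $Z$ and that all basins have rank at most one.
Every vertex of $Z$ is within $|Q|$ steps of $F$, of a basin that meets $F$, or of a track that meets $F$.
There are finitely many such basins and tracks, and each lies within a bounded distance of a line with rational direction.
So Lemma~\ref{lem:strips} applies.
This finishes class~(c): there $|Q|=1$, so every advanced cycle is a loop and every basin is a single vertex.

\item \emph{A basin of higher rank separates the tape.}
It remains to treat a background with a basin $B$ of rank at least two.
In class~(b), $B$ is all of $\Z^d$.
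In class~(a), $B$ is a connected subgraph of the square grid that is invariant under two independent translations.
It contains a periodic two-way infinite path in each of these two directions, and every cell outside $B$ is enclosed by four translates of these paths.
So all components of $\Z^2\setminus B$ are finite.
The walk can leave $B$ only from a vertex of $F$.
In both classes, it therefore visits only finitely many vertices outside $B$.
Add these vertices, and one vertex of $B$, to $F$.
By Lemma~\ref{lem:return}, every stay of the walk in $B\setminus F$ is finite.

\item \emph{Almost all of that basin has the same count.}
Fix $b\in B$ and a basis $\gamma_1,\dots,\gamma_k$ of $\Gamma_B$, where $k\ge2$.
Fix paths in $B$ from $b$ to each $b\pm\gamma_j$, and a closed path through $b$ that meets every $\Gamma_B$-orbit in $B$.
Their translates by the elements of $\Gamma_B\cong\Z^k$ outside a large box avoid $F$, and the complement of a box in $\Z^k$ is connected.
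Hence $B\setminus F$ has a strongly connected component $B^*$ that contains all but finitely many vertices of $B$.

If the walk makes only finitely many visits to $B^*$, then $u$ has finite support.
Otherwise, by step~3, it enters $B^*$ infinitely often from a finite set, so some vertex of $B^*$ is visited infinitely often.
The clocks in $B^*$ are purely periodic, so $u=\infty$ on all of $B^*$.
In both cases $u$ itself is definable. \qedhere
\end{enumerate}
\end{proof}

Step~3 is the only place where planarity is used.
The network of Section~\ref{sec:network} escapes it because its return layer is a basin of rank two, and the other parts cross this layer by diagonal moves.

\paragraph{Unary networks.}
In a unary network on $\Z^2$, each cell is a finite automaton that receives messages of one kind and sends messages to its four neighbors.
The network halts if only finitely many messages are processed, and this does not depend on the order of processing~\cite{BondLevine16}.

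\begin{corollary}
\label{cor:cairns}
Halting is decidable for periodic unary networks on $\Z^2$ with finitely many messages added, provided that processing a message produces at most one message.
\end{corollary}
\begin{proof}
The successive outputs of a cell form a clock, where $\dagger$ means that nothing is sent.
Route the messages one at a time, and apply Theorem~\ref{thm:plane}(a) to each.
If a message travels forever, the network does not halt.
If it stops, it leaves a p+f network for the next message.
\end{proof}

\paragraph{Rotor walks.}
A rotor walk on $\Z^d$ is a network in which every clock is purely periodic and lists the $2d$ neighbors of its cell.
It is \emph{recurrent} if it visits some cell infinitely often, and then it visits every cell infinitely often.

\begin{corollary}
\label{cor:rotor}
Let $d\ge2$, and consider a rotor walk on $\Z^d$ obtained from a periodic one by turning finitely many rotors.
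It is recurrent if and only if its background has a live type.
In particular, recurrence is decidable.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:round}, rounds preserve recurrence, so we may assume that the network is reduced.
If some type is live, then $\Z^d$ is a single basin.
At any time the clocks differ from the background by finitely many advances, so Lemma~\ref{lem:return} gives recurrence.
If no type is live, steps~1 and~2 above show that the walk stays within a bounded distance of finitely many lines.
It then misses some cell and is not recurrent.
\end{proof}

\section{Conclusion}

We have shown that one state suffices for weak universality on a two-dimensional tape.
Dimension at least two, a non-constant background, and moves that can cross are all necessary, since halting is decidable without any one of them.
Both sides of this boundary come from the fact that a head without memory transmits only counts.
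The decidability proofs also show what a universal machine must contain.
Its background needs a basin of rank at least two, which in our machine brings the head back from anywhere in the plane.

Some questions are left.
We do not know the least number of symbols of a weakly universal one-state machine.
The rule for $\mathtt{O}$ is the only rule of $U$ that loses information about a cell, and we have not treated all machines whose symbol update is injective.
Our machine simulates a two-counter machine and is very slow; it would be interesting to know whether a one-state machine can simulate Turing machines in polynomial time.
Finally, the search in (D) gives no bound on the complexity of the decidable cases.

\begin{thebibliography}{99}
\small
\bibitem{AngelHolroyd12} O.~Angel and A.~E. Holroyd. Recurrent rotor-router configurations. \emph{J. Comb.} 3 (2012), 185--194.
\bibitem{ADHL20} H.~Ani, E.~D. Demaine, D.~H. Hendrickson, and J.~Lynch. Trains, games, and complexity: 0/1/2-player motion planning through input/output gadgets. arXiv:2005.03192.
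\bibitem{Arith26} The arithmetic of sandpile avalanches on the square lattice. arXiv:2612.09288, 2026.
\bibitem{BlumHewitt67} M.~Blum and C.~Hewitt. Automata on a 2-dimensional tape. In \emph{8th Symposium on Switching and Automata Theory}, 1967, 155--160.
\bibitem{BondLevine16} B.~Bond and L.~Levine. Abelian networks I. Foundations and examples. \emph{SIAM J. Discrete Math.} 30 (2016), 856--874.
\bibitem{Cairns15} H.~Cairns. Some halting problems for abelian sandpiles are undecidable in dimension three. arXiv:1508.00161.
\bibitem{Cook04} M.~Cook. Universality in elementary cellular automata. \emph{Complex Systems} 15 (2004), 1--40.
\bibitem{FanKim26} C.~Fan and J.~Kim. A polynomial-time algorithm for ARRIVAL. arXiv:2611.33785, 2026.
\bibitem{FLP10} A.~Fey, L.~Levine, and Y.~Peres. Growth rates and explosions in sandpiles. \emph{J. Stat. Phys.} 138 (2010), 143--159.
\bibitem{GMG02} A.~Gajardo, A.~Moreira, and E.~Goles. Complexity of Langton's ant. \emph{Discrete Appl. Math.} 117 (2002), 41--50.
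\bibitem{Herman68} G.~T. Herman. The halting problem of one state Turing machines with $n$-dimensional tape. \emph{Z. Math. Logik Grundlagen Math.} 14 (1968), 185--191.
\bibitem{Herman69} G.~T. Herman. The uniform halting problem for generalized one-state Turing machines. \emph{Information and Control} 15 (1969), 353--367.
\bibitem{MGHM17} D.~Maldonado, A.~Gajardo, B.~Hellouin de Menibus, and A.~Moreira. Nontrivial turmites are Turing-universal. arXiv:1702.05547.
\bibitem{Minsky67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{NearyWoods09} T.~Neary and D.~Woods. Small weakly universal Turing machines. In \emph{Fundamentals of Computation Theory}, LNCS 5699, 2009, 262--273.
\bibitem{Presburger29} M.~Presburger. \"Uber die Vollst\"andigkeit eines gewissen Systems der Arithmetik ganzer Zahlen, in welchem die Addition als einzige Operation hervortritt. In \emph{Comptes Rendus du I Congr\`es des Math\'ematiciens des Pays Slaves}, 1929, 92--101.
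\bibitem{Priese79} L.~Priese. Towards a precise characterization of the complexity of universal and nonuniversal Turing machines. \emph{SIAM J. Comput.} 8 (1979), 508--523.
\bibitem{PDDK96} V.~B. Priezzhev, D.~Dhar, A.~Dhar, and S.~Krishnamurthy. Eulerian walkers as a model of self-organized criticality. \emph{Phys. Rev. Lett.} 77 (1996), 5079--5082.
\bibitem{Shannon56} C.~E. Shannon. A universal Turing machine with two internal states. In \emph{Automata Studies}, Princeton University Press, 1956, 157--165.
\bibitem{Wilson96} D.~B. Wilson. Generating random spanning trees more quickly than the cover time. In \emph{28th ACM Symposium on Theory of Computing}, 1996, 296--303.
\bibitem{Yokoyama26} T.~Yokoyama. On small universal reversible Turing machines: improved conversions, the two-state case, and the three-state two-symbol case. arXiv preprint, November 2026.
\end{thebibliography}

\end{document}
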